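# Small deviations of smooth stationary Gaussian processes from Rolle's theorem and Parseval's identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aurzada, Ibragimov, Lifshits and van Zanten found the order of the small deviation function, in the uniform norm, of the stationary Gaussian processes with spectral density $e^{-|u|^\nu}$ and of their periodic analogues. We give a short elementary proof of their results for the full range of $\nu$. Conditioning on a grid leaves a process with many zeros, which is small by Rolle's theorem. In the other direction, Parseval's identity bounds the conditional variances along the grid from below. We use no metric entropy, eigenvalue asymptotics, theory of entire functions or Gaussian correlation inequality.

## 1. Introduction

Let $X$ be a real centered stationary Gaussian process with continuous paths and spectral measure $F$, so that $\mathbb E X(s)X(t)=\int e^{iu(t-s)}F(du)$. Put
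$$
\|X\|=\sup_{0\le t\le1}|X(t)|,\qquad \varphi(X,r)=-\log\mathbb P(\|X\|\le r),\qquad L=\log(1/r).
$$
For $0<\nu<\infty$, let $X_\nu$ have spectral density $e^{-|u|^\nu}$, and let $\tilde X_\nu$ be the $1$-periodic process with spectral measure $\sum_{k\in\mathbb Z}e^{-|k|^\nu}\delta_{2\pi k}$. Let $X_\infty$ have spectral density $\mathbf 1_{[-1,1]}$, and read $1/\infty$ as $0$. For $\nu>1$ put $\beta=1-1/\nu$.

All asymptotics are as $r\to0$, and constants depend only on $\nu$. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$.

**Theorem 1** (Aurzada, Ibragimov, Lifshits, van Zanten [1]).

**(a)** *We have*
$$
\varphi(X_\nu,r)\asymp\psi_\nu(r):=\begin{cases}L^{1+1/\nu},&0<\nu\le1,\\[2pt] L^2/\log L,&1<\nu\le\infty.\end{cases}
$$

**(b)** *For $0<\nu<\infty$, we have $\varphi(\tilde X_\nu,r)\asymp L^{1+1/\nu}$.*

**(c)** *Let $X_\nu^c(t)=X_\nu(t/c)$. There are $C,r_0>0$ such that $\varphi(X^c_\nu,r)\le C\psi_\nu(r)/c$ whenever $0<c\le1$ and $0<r\le cr_0$.*

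Part (a) is the main theorem of [1]. Parts (b) and (c) are its other two theorems, except that we have made the range of $r$ in (c) explicit.

### Previous proofs

Van der Vaart and van Zanten [11] proved $\varphi(X_\nu,r)=O(L^2)$ for $\nu\ge1$.

The proof in [1] translates the problem into one about the metric entropy of the unit ball of the reproducing kernel Hilbert space. For this it adapts the theory of Kuelbs–Li [3] and Li–Linde [6] to slowly varying rates. It then estimates the entropy using the Kolmogorov–Tikhomirov theorems on classes of analytic functions, an infinite-product multiplier and the Paley–Wiener theorem. The lower bounds of order $L^{1+1/\nu}$ come from Tsirelson's sampling method [7] and Anderson's inequality.

Later work gives other routes to parts of the theorem.

- Nazarov [8] found the exact logarithmic asymptotics for $X_\nu$, $\nu<\infty$, in the $L_2$-norm, using Widom's eigenvalue asymptotics. This reproves the lower bounds on $\varphi$ in (a) for those $\nu$.
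- Kühn [4] computed the entropy for $\nu=2$ from an explicit orthonormal basis. The passage from entropy to probability is still needed.
- Priya [9, Lemma 3.4], following Krishna and Krishnapur [2], proved $\mathbb P(\|X\|\le r)\le(Cn)^{n^2}r^n$ for large $n$ whenever $F$ has an absolutely continuous part. This gives the lower bound of order $L^2/\log L$. It rests on the Turán–Nazarov inequality for exponential polynomials.
- Letwin and Sawhney [5, proof of Lemma 2.1] obtain upper bounds $O(L^2)$ for related analytic processes without entropy. They use Taylor expansion, Šidák's inequality and Royen's Gaussian correlation inequality.

### What is new

The contribution is the proof in Sections 3 and 4. It covers all of Theorem 1 with two short lemmas and uses none of the theorems just listed.

- **Lemma 2** gives every upper bound on $\varphi$, including the periodic and rescaled ones. It splits $X$ into two *independent* pieces, so neither entropy nor a correlation inequality is needed.
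- **Lemma 3** gives both lower bounds in (a). The inequality $|z^q-v^q|\le q|z-v|$ on the unit disc does the work previously done by the theorems of Kolmogorov–Tikhomirov and Paley–Wiener, of Widom, or of Turán–Nazarov.

Section 5, which is not needed for Theorem 1, shows that the same argument gives the exact constant when $\nu>1$.

The ingredients are classical. Sampling on a grid to bound small ball probabilities is Tsirelson's idea [7], and it is combined with Toeplitz forms in [9, 12]. Expressing a prediction error through monic polynomials goes back to Szegő and Kolmogorov. Raising the roots of a polynomial to a power is Graeffe's device. Finite-rank approximation is linked to small balls in [6]. The interpolation remainder has been applied to smooth Gaussian processes to bound conditional variances [13] and to count zeros [9].

## 2. Standard facts

**Gaussian variables.** Orthogonal, centered, jointly Gaussian variables are independent. The standard normal density is at most $1/2$ everywhere and at least $1/5$ on $[-1,1]$. Hence a standard normal $\xi$ satisfies
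$$
\tfrac25\min(x,1)\le\mathbb P(|\xi|\le x)\le x\qquad(x>0).\tag{1}
$$

**Rolle's theorem.** If a smooth real function $h$ on an interval $I$ vanishes at distinct points $t_1,\dots,t_N\in I$, then
$$
|h(t)|\le\frac{\sup_I|h^{(N)}|}{N!}\prod_{i=1}^N|t-t_i|\qquad(t\in I).\tag{2}
$$
Indeed, if $t$ is not one of the $t_i$, choose $a$ so that $h(s)-a\prod_i(s-t_i)$ also vanishes at $s=t$. This function has $N+1$ zeros, so its $N$-th derivative $h^{(N)}-N!\,a$ has a zero.

**Derivatives.** When $F$ has all moments, as it does for our processes, $X$ is infinitely differentiable, both pathwise and in mean square, and
$$
\mu_k^2:=\mathbb E X^{(k)}(t)^2=\int u^{2k}F(du).
$$
For $X_\nu$ and $\tilde X_\nu$ we have $\mu_k\le(Ck^{1/\nu})^k$ for $k\ge1$. This is clear for $\nu=\infty$. Otherwise, integrate or sum the inequality
$$
|u|^{2k}e^{-|u|^\nu}\le(4k/\nu)^{2k/\nu}e^{-|u|^\nu/2},
$$
which holds because $|u|^{2k}e^{-|u|^\nu/2}$ is largest at $|u|^\nu=4k/\nu$. Since $(N+1)^{N+1}\le(4N)^N$, there is therefore a constant $B\ge1$ with
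$$
\mu_N+N\mu_{N+1}\le(BN^{1/\nu})^N\qquad(N\ge1).\tag{3}
$$

## 3. Upper bounds on $\varphi$

**Lemma 2.** *Suppose $F$ has all moments. Let $m,N\ge1$ be integers, and let $d$ be the dimension of the linear span of the variables $X(j/m)$, $1\le j<m+N$. If $0<r\le\mu_0$ and*
$$
\delta:=m^{-N}(\mu_N+N\mu_{N+1})\le r/4,
$$
*then*
$$
\mathbb P(\|X\|\le r)\ge\frac12\Big(\frac{r}{5d\mu_0}\Big)^d.
$$

*Proof.* Take an orthonormal basis $\xi_0,\dots,\xi_{d-1}$ of the span, and write
$$
X(t)=\sum_{k<d}\xi_kg_k(t)+Z(t),\qquad g_k(t)=\mathbb E[X(t)\xi_k].\tag{4}
$$
The $\xi_k$ are independent standard normal variables, and $|g_k|\le\mu_0$ by Cauchy–Schwarz. For every $p\ge0$, the variable $Z^{(p)}(t)$ is the component of $X^{(p)}(t)$ orthogonal to the span. Consequently $Z$ is independent of $(\xi_k)$, it vanishes almost surely at all the nodes $j/m$, and $\mathbb E|Z^{(p)}(t)|\le\mu_p$.

Any $t\in[0,1]$ lies in some $[j/m,(j+1)/m]$ with $0\le j<m$. The nodes $t_i=(j+i)/m$, $1\le i\le N$, lie in $[0,N]$ and satisfy $|t-t_i|\le i/m$. So (2) gives
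$$
\|Z\|\le m^{-N}\sup_{[0,N]}|Z^{(N)}|\le m^{-N}\Big(|Z^{(N)}(0)|+\int_0^N|Z^{(N+1)}(s)|\,ds\Big).
$$
Thus $\mathbb E\|Z\|\le\delta\le r/4$, and Markov's inequality gives $\mathbb P(\|Z\|\le r/2)\ge1/2$.

If $\|Z\|\le r/2$ and $|\xi_k|\le r/(2d\mu_0)$ for every $k$, then $\|X\|\le r$. These $d+1$ events are independent, so (1) finishes the proof. ∎

**Upper bounds in (a) and (b).** By (3), $\delta\le(BN^{1/\nu}/m)^N$. We choose $m$ and $N$, bounded by powers of $L$, so that $\delta\le r^2$ for small $r$. Lemma 2 then gives
$$
\varphi(X,r)\le\log2+d\big(L+\log(5d\mu_0)\big)=O(dL).\tag{5}
$$

- *For $X_\nu$ with $\nu\le1$*, take $N=\lceil2L\rceil$ and $m=\lceil eBN^{1/\nu}\rceil$. Then $\delta\le e^{-N}\le r^2$, and $d<m+N=O(L^{1/\nu})$.
- *For $\tilde X_\nu$ with any $\nu$*, take the same $m$ and $N$. By periodicity, $d\le m=O(L^{1/\nu})$.
- *For $X_\nu$ with $1<\nu\le\infty$*, take $m=N=\lceil3L/(\beta\log L)\rceil$. Then $\log\delta\le N\log B-\beta N\log N=-(3+o(1))L$, and $d<2N=O(L/\log L)$.

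In each case (5) is the required bound.

**Proof of (c).** Passing from $X_\nu$ to $X_\nu^c$ multiplies $\mu_k$ by $c^{-k}$. Keep $N$ as above and replace $m$ by $\lceil m/c\rceil$. Then $\delta\le r^2/c$, which is at most $r/4$ when $r\le c/4$. Also $d\le(m+N)/c$, so $\log d\le L+O(\log L)$. For $r\le cr_0$ with $r_0$ small enough, Lemma 2 therefore gives
$$
\varphi(X_\nu^c,r)\le3dL\le\frac{3(m+N)L}{c}\le\frac{C\psi_\nu(r)}{c}.\qquad∎
$$

The argument explains why the periodic process behaves differently for $\nu>1$. We need $N$ zeros near each point, which takes about $m+N$ conditions on the line. On the circle the zeros repeat, and $m$ conditions suffice however large $N$ is.

## 4. Lower bounds on $\varphi$

**Lemma 3.** *Let $n,q$ be positive integers with $q\le4n$, and put $\ell=\pi n/q$. If $F$ has a density that is at least $e^{-A}$ on $[-\ell,\ell]$, then*
$$
\varphi(X,r)\ge n\Big(L-\frac A2-\frac n2\log q\Big).
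$$

*Proof.* For $0\le k<n$, let $\sigma_k^2$ be the conditional variance of $X(k/n)$ given $X(j/n)$, $0\le j<k$. The conditional mean is a linear combination of these values. Hence
$$
\sigma_k^2=\int|P(e^{iu/n})|^2F(du)
$$
for some monic polynomial $P(z)=\prod_{j=1}^k(z-w_j)$.

Let $v_j$ be the point of the closed unit disc nearest to $w_j$. For $|z|=1$,
$$
|z-w_j|\ge|z-v_j|\ge\frac{|z^q-v_j^q|}{q}.
$$
The first inequality holds because projection onto the disc does not increase distances. The second follows from $z^q-v^q=(z-v)(z^{q-1}+\dots+v^{q-1})$.

Thus $|P(z)|\ge q^{-k}|Q(z^q)|$ on the unit circle, where $Q(z)=\prod_j(z-v_j^q)$. As $u$ runs over $[-\ell,\ell]$, the point $e^{iuq/n}$ goes exactly once around the circle. Since $Q$ has leading coefficient $1$, Parseval's identity gives
$$
\sigma_k^2\ge e^{-A}q^{-2k}\int_{-\ell}^{\ell}|Q(e^{iuq/n})|^2\,du\ge2\ell\,e^{-A}q^{-2k}\ge e^{-A}q^{-2k}.
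$$

Given the earlier values, $X(k/n)$ is normal with density at most $1/(2\sigma_k)$. It therefore lies in $[-r,r]$ with conditional probability at most $r/\sigma_k$. Multiplying,
$$
\mathbb P(\|X\|\le r)\le\prod_{k=0}^{n-1}re^{A/2}q^k\le\big(re^{A/2}q^{n/2}\big)^n.\qquad∎
$$

**Lower bounds in (a).**

- *For $\nu\le1$*, take $n=\lfloor L^{1/\nu}/\pi\rfloor$ and $q=1$. Then $\ell^\nu\le L$, so we may take $A=L$. Lemma 3 gives $\varphi(X_\nu,r)\ge nL/2\asymp L^{1+1/\nu}$.
- *For $1<\nu\le\infty$*, take $n=\lfloor L/(\beta\log L)\rfloor$ and $q=\lceil4n^\beta\rceil\le4n$. Then $\ell\le n^{1/\nu}$, so we may take $A=n=o(L)$. This includes $\nu=\infty$, where $\ell\le1$. Since $n\log q\sim L$, Lemma 3 gives
$$
\varphi(X_\nu,r)\ge(1-o(1))\frac{L^2}{2\beta\log L}.\tag{6}
$$

**Lower bound in (b).** The Fourier coefficients $\sqrt2\int_0^1\tilde X_\nu(t)\cos(2\pi kt)\,dt$, $k\ge1$, are independent centered normal variables with variances $e^{-k^\nu}$. By Cauchy–Schwarz, each has modulus at most $\|\tilde X_\nu\|$. With $n=\lfloor L^{1/\nu}\rfloor$, (1) gives
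$$
\mathbb P(\|\tilde X_\nu\|\le r)\le\prod_{k=1}^nre^{k^\nu/2}\le e^{-nL/2}.
$$

This completes the proof of Theorem 1. ∎

## 5. Supplement: the exact constant for $\nu>1$

**Proposition 4.** *For $1<\nu\le\infty$,*
$$
\varphi(X_\nu,r)\sim\frac{1}{2(1-1/\nu)}\cdot\frac{L^2}{\log L}.
$$

For finite $\nu$, this is the constant that Nazarov [8, (3.8)] obtained for the $L_2$-norm from Widom's theorems. Here it comes from choosing the basis in Lemma 2.

*Proof.* The lower bound is (6). For the upper bound, take $m=N$ as in Section 3. The variables $X_\nu(j/N)$, $1\le j<2N$, are linearly independent, because a nonzero trigonometric polynomial cannot vanish on $[-1,1]$. So $d=2N-1\asymp L/\log L$.

Choose the basis in (4) by applying Gram–Schmidt to these variables in order. Then $g_k$ vanishes at the first $k$ nodes, which lie in $[0,2]$, and $|g_k^{(k)}|\le\mu_k$. By (2), (3) and $k!\ge(k/e)^k$,
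$$
\|g_k\|\le2^k\mu_k/k!\le(2eB)^kk^{-\beta k}\qquad(1\le k<d).
$$
Since $(d/k)^k\le e^d$ and $\|g_0\|\le\mu_0$, there is a constant $K>0$ such that
$$
\|g_k\|\le a_k:=e^{Kd}d^{-\beta k}\qquad(0\le k<d).
$$
In the last step of the proof of Lemma 2, it is now enough to require $|\xi_k|\le r/(2da_k)$. By (1),
$$
\varphi(X_\nu,r)\le\log2+\sum_{k<d}\Big(\log(5d)+Kd+(L-\beta k\log d)_+\Big)\le O(d^2)+L+\frac{L^2}{2\beta\log d}.
$$
Finally, $\log d\sim\log L$ and $d^2+L=o(L^2/\log L)$. ∎

**Remark.** In (c), the range $r\le cr_0$ covers the statement of [1], which is asymptotic as $r\to0$. It can be widened to $r\le r_0$ using Royen's theorem [10] that symmetric convex sets are positively correlated under a centered Gaussian measure. Together with stationarity, that theorem gives $\varphi(X_\nu^c,r)\le\lceil1/c\rceil\varphi(X_\nu,r)$. Nothing above depends on this remark.

## References

1. F. Aurzada, I. A. Ibragimov, M. A. Lifshits, J. H. van Zanten, *Small deviations of smooth stationary Gaussian processes*, Theory Probab. Appl. 53 (2009), 697–707; arXiv:0803.4238.
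2. M. Krishna, M. Krishnapur, *Persistence probabilities in centered, stationary, Gaussian processes in discrete time*, arXiv:1602.00098.
3. J. Kuelbs, W. V. Li, *Metric entropy and the small ball problem for Gaussian measures*, J. Funct. Anal. 116 (1993), 133–157.
4. T. Kühn, *Covering numbers of Gaussian reproducing kernel Hilbert spaces*, J. Complexity 27 (2011), 489–499.
5. B. Letwin, M. Sawhney, *On the maxima of Littlewood polynomials on $[-1,1]$*, arXiv:2604.19294.
6. W. V. Li, W. Linde, *Approximation, metric entropy and small ball estimates for Gaussian measures*, Ann. Probab. 27 (1999), 1556–1578.
7. M. A. Lifshits, B. S. Tsirelson, *Small deviations of Gaussian fields*, Teor. Veroyatnost. i Primenen. 31 (1986), 632–633.
8. A. I. Nazarov, *Log-level comparison principle for small ball probabilities*, Statist. Probab. Lett. 79 (2009), 481–486; arXiv:0805.1773.
9. L. Priya, *Overcrowding estimates for zero count and nodal length of stationary Gaussian processes*, arXiv:2012.10857.
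10. T. Royen, *A simple proof of the Gaussian correlation conjecture extended to some multivariate gamma distributions*, Far East J. Theor. Stat. 48 (2014), 139–145.
11. A. W. van der Vaart, J. H. van Zanten, *Bayesian inference with rescaled Gaussian process priors*, Electron. J. Stat. 1 (2007), 433–448.
12. M. J. G. Weber, *On small deviations of stationary Gaussian processes and related analytic inequalities*, Sankhya A 75 (2013); arXiv:1104.2786.
13. D. Yarotsky, *Examples of inconsistency in optimization by expected improvement*, arXiv:1109.1320.
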